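\documentclass[12pt]{amsart}
\usepackage{amssymb,mathpazo,hyperref}
\calclayout

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{hypI}{Hypothesis I}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\su}{\mathfrak{su}(2)}
\newcommand{\CS}{\mathcal{CS}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\eps}{\epsilon}
\newcommand{\vol}{\mathrm{vol}}

\title[A direct construction of ASD connections]{A direct construction of ASD connections on $4$-manifolds with cylindrical ends}
\author{Claude}
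\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duncan and Hambleton proved that certain $4$-manifolds with a cylindrical end carry irreducible ASD connections even though the trivial connection on the end may be degenerate. We give a short proof of their theorem that uses neither center manifolds nor mASD connections. We truncate the quadratic term of the ASD equation, solve by a contraction, and use an elementary Chern--Simons inequality to show that the truncation never takes effect.
\end{abstract}

\maketitle

\section{Introduction}

Taubes \cite{T82,T84} constructed anti-self-dual (ASD) connections on closed $4$-manifolds by grafting concentrated instantons onto the trivial connection and correcting the error. Donaldson \cite{D86} developed this into a general gluing theory, which also applies on cylindrical ends with non-degenerate flat limits \cite{D02}. If the trivial connection on the end is degenerate, the correction need not decay, and linear estimates alone do not keep it small. Duncan and Hambleton \cite[Theorem A]{DH} nevertheless proved an existence theorem in this situation. The purpose of this paper is to give a short proof of it.

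Let $X=X_0\cup\End X$ be a connected, oriented $4$-manifold, where $X_0$ is compact with oriented boundary $N$ and $\End X\cong[0,\infty)\times N$. Give $X$ an asymptotically cylindrical metric $g$. The class of metrics that we allow (Section \ref{sec:choices}) contains the class used in \cite{DH}.

\begin{thmA}[Duncan--Hambleton]
Suppose that $b^+(X)\le 1$, that $N$ is connected, and that either
\begin{itemize}
\item[(i)] $N$ is a circle bundle of positive Euler class over a surface; or
\item[(ii)] $b_1(N)\le 1$.
\end{itemize}
Then for each integer $\ell\ge b^+(X)+1$ there is a principal $\SU(2)$-bundle over $X$ carrying an irreducible ASD connection $A$ with
$$\int_X|F_A|^2\,d\vol=8\pi^2\ell .$$
\end{thmA}

The proof is completed in Section \ref{sec:proof}. As in \cite{DH}, the sign in (i) is that of the boundary of a disk bundle whose zero section has positive self-intersection.

We graft $\ell$ instantons of scale about $\eps^2$ onto the trivial connection and look for a correction $a$ that is allowed to \emph{grow} slowly down the end. For such forms the cokernel of $d^+$ has dimension at most $b^+(X)$, whatever $N$ is. The quadratic term $a\wedge a$ is not controlled by a growing weight, so we truncate it wherever $a$ has size greater than $\eps$. The equation can then be solved by the contraction principle. It remains to show that the solution never reaches size $\eps$, and this is the only place where the topology of $N$ matters.

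\begin{remark}
(a) The proof in \cite{DH} goes through the modified ASD (mASD) equation of Morgan--Mrowka--Ruberman \cite{MMR}, which is built from a center manifold for the Chern--Simons flow. It involves a connected sum theorem for that equation, a gauge fixing theory to make up for its lack of gauge equivariance, a gluing theorem for families, and the analysis of circle bundles in \cite[Ch.~13]{MMR}. We use none of these. The mASD gluing and existence theorems of \cite{DH} have their own interest, and we do not reprove them.

\medskip

(b) The grafting construction, and the use of several instantons to cancel an obstruction, are due to Taubes \cite{T82,T84}; the leading term in Lemma \ref{lem:obs} is the one found in \cite{T84,D86}. Our parametrix is a variant of the one in \cite[Section 7.2]{DK}. Cutting off a nonlinearity and working with slowly growing functions is the classical way to construct center and center-stable manifolds \cite{VI,Ga}. Here it is applied to the gluing problem on all of $X$ at once.

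\medskip

(c) Bounding the length of a trajectory by a gradient inequality is the method of {\L}ojasiewicz and Simon \cite{Si}, applied to instantons in \cite{MMR}; see also \cite{T93}. The inequality we need is proved by hand. The proof uses the familiar reduction of Chern--Simons theory on a circle bundle to the base \cite{BW,BT}, and the exponent is the one known for the norm-square of a moment map \cite{Fi}.
\end{remark}

To state what we need from $N$, write
$$\CS(\alpha)=\int_N\tr\Big(\alpha\wedge d\alpha+\tfrac23\,\alpha\wedge\alpha\wedge\alpha\Big),\qquad F_\alpha=d\alpha+\alpha\wedge\alpha$$
for an $\su$-valued $1$-form $\alpha$ on $N$.

\begin{hypI}
There is a constant $C$ such that, for all $\alpha$ sufficiently small in $L^2_1(N)$,
\begin{equation}\label{eq:iso}
-C\|F_\alpha\|_{L^2(N)}^{4/3}\le\CS(\alpha)\le C\|F_\alpha\|_{L^2(N)}^2 .
\end{equation}
\end{hypI}

\begin{thmB}
If $b^+(X)\le1$ and $N$ satisfies Hypothesis I, then the conclusion of Theorem A holds. Here $N$ need not be connected.
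\end{thmB}

Proposition \ref{prop:iso} shows that (i) and (ii) each imply Hypothesis I. The hypothesis does not depend on the metric of $N$, and it passes to disjoint unions and from a finite cover to its base. So Theorem A also holds when there are several ends, each of type (i) or (ii).

\tableofcontents

\section{Background on cylindrical ends}

This section fixes notation, lists the standard facts that we quote, and solves the linearized equation at the trivial connection. Forms take values in $\su$ unless they are called real, and $|\xi|^2=-\tr\xi^2$ on $\su$. We write $x\lesssim y$ if $x\le Cy$ for a constant independent of $\eps$, of the gluing parameters, and of the position along the end.

\subsection{Auxiliary choices}\label{sec:choices}

Let $t$ be the coordinate on $[0,\infty)$, extended by zero over $X_0$. Fix a smooth metric $g_0$ that equals $dt^2+g_N$ on the end. We assume that $g$ is of class $C^3$ and that
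$$\|g-g_0\|_{C^1(\{t\}\times N)}\lesssim e^{-\mu t}$$
for some $\mu>0$. Self-duality refers to $g$, \emph{but $d^*$ is always taken with respect to $g_0$}. The operator $D=d^*\oplus d^+$ on $1$-forms is elliptic.

On the end, write a $1$-form as $a=\alpha(t)+\phi(t)\,dt$ and put $u=(\alpha,\phi)$. When $g=g_0$, the operator $D$ is identified there with $\partial_t+L$, where
$$L(\alpha,\phi)=(*d\alpha-d\phi,\,-d^*\alpha).$$
This $L$ is self-adjoint and elliptic on $N$, and its kernel consists of the harmonic pairs. Let $\nu$ be the least absolute value of a non-zero eigenvalue of $L$, and fix $0<\delta<\min(\mu,\nu)$.

Cut $X$ into the blocks $Z_0=X_0$ and $Z_n=[n-1,n]\times N$ for $n\ge1$. We use norms of the form
$$\Big(\sum_{n\ge0}e^{-2\delta n}\|\cdot\|_{Z_n}^2\Big)^{1/2}.$$
Taking the $L^2$-norm on each block gives a space $\cY$ of self-dual $2$-forms. Taking the $L^4$-norm or the $L^2_1$-norm gives spaces $\cX$ and $\cX_1$ of $1$-forms, and $\cX_1\subset\cX$ by the Sobolev embedding.

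\subsection{Standard facts}

We use the following results, together with linear interior elliptic estimates.

\begin{itemize}
\item[(F1)] A first order elliptic operator on $X$ that is asymptotic to $\partial_t+L$ is Fredholm from $e^{\delta t}L^2_1$ to $e^{\delta t}L^2$, provided $-\delta$ is not an eigenvalue of $L$ \cite{LM}.
\item[(F2)] For an ASD connection $I$ on the round $S^4$, the map $d_I^+\colon L^2_1\to L^2$ is onto. This follows from the Weitzenb\"ock formula \cite[Section 6]{AHS}.
\item[(F3)] An ASD connection of class $L^2_{1,loc}$ is gauge equivalent to a classical one, which is smooth if $g$ is smooth \cite{U}, \cite[Sections 2.3 and 4.4]{DK}.
\item[(F4)] Suppose $d^*a=0$ and $F_a^+=0$ on $Z=[t-1,t+1]\times N$, and that $\|a\|_{L^2_1(Z)}$ is below a fixed small constant. Then $a$ is $L^2_2$ in the interior of $Z$, and $\|\alpha(t)\|_{L^2_1(N)}\lesssim\|a\|_{L^2_1(Z)}$.
\end{itemize}
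Fact (F4) is the usual bootstrapping of $Da=-(0,(a\wedge a)^+)$, as in \cite[Sections 2.3 and 4.4]{DK}, followed by the trace theorem. The constants are uniform in $t$ because the coefficients of $D$ are bounded in $C^1$.

\subsection{The linear equation}

Let $\cH$ be the space of real, closed, self-dual $2$-forms $\omega$ with $e^{\delta t}\omega\in L^2$. These forms are $C^1$ by elliptic regularity. The first part of the next lemma is a weak form of \cite[Prop.~4.9]{APS}.

\begin{lemma}\label{lem:lin}
We have $\dim\cH\le b^+(X)$. The $L^2$-projection $\Pi$ onto $\cH\otimes\su$ is bounded on $\cY$, and there is a bounded linear map $P_0\colon\cY\to\cX_1$ with
$$d^*P_0f=0,\qquad d^+P_0f=f-\Pi f .$$
\end{lemma}

\begin{proof}
On the end, $\omega\in\cH$ equals $d\gamma$ for the decaying form $\gamma=-\int_t^\infty\iota_{\partial_t}\omega$. Let $\beta$ be a cutoff function supported on the end and equal to $1$ near infinity. Then $\omega-d(\beta\gamma)$ has compact support, and its square integrates to $\|\omega\|^2_{L^2}$ by Stokes' theorem. So $\cH$ embeds in $H^2_c(X;\R)$ as a positive definite subspace. The projection $\Pi$ is bounded because elements of $\cH$ pair continuously with $\cY$.

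By (F1), $D$ has closed range and a bounded right inverse on that range. It therefore suffices to show that $(0,f-\Pi f)$ is killed by the annihilator of the range, and we may check this for real forms. The annihilator consists of pairs $(\psi,\omega)\in e^{-\delta t}L^2$, with $\omega$ self-dual, such that
$$\int_X\psi\,d^*a\;d\vol_{g_0}+\int_X\omega\wedge da=0$$
for all compactly supported $a$. Taking $a$ exact shows that $\psi$ is $g_0$-harmonic. Since $\psi\in L^2$, it is constant. The first integral then vanishes for every $a$, so $\omega\in\cH$, as required.
\end{proof}

\section{Gluing instantons}

Here we solve a truncated ASD equation modulo $\cH\otimes\su$. No assumption is made on $N$ or on $b^+(X)$.

\subsection{Set-up for gluing}

Identify $\R^4$ with the quaternions and $\su$ with the imaginary quaternions. Put $\theta=\mathrm{Im}(x\,d\bar x)$. The three components of $d\theta=dx\wedge d\bar x$ form a basis of the constant self-dual $2$-forms. The standard instanton of scale $\lambda$, in its singular gauge, is
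$$I_\lambda=\frac{\lambda^2\,\theta}{|x|^2(\lambda^2+|x|^2)} .$$
The gauge transformation $x/|x|$ takes it to $\mathrm{Im}(\bar x\,dx)/(\lambda^2+|x|^2)$, whose curvature is $\lambda^2\,d\bar x\wedge dx/(\lambda^2+|x|^2)^2$. Thus it is ASD with energy $8\pi^2$, and it extends over $S^4$.

The $L^4$-norm of $1$-forms and the $L^2$-norm of $2$-forms are conformally invariant. So (F2) provides a right inverse $P$ of the Euclidean operator $d_I^+$, for $I=I_1$, with values in $L^2_1(S^4)$ and with
\begin{equation}\label{eq:model}
\|Pf\|_{L^4(\R^4)}+\|d_IPf\|_{L^2(\R^4)}\le C\|f\|_{L^2(\R^4)} .
\end{equation}
Conjugating $P$ by a dilation and by a rotation $R\in\SO(3)=\mathrm{Aut}(\su)$ gives a right inverse for $I=RI_\lambda$ with the same bound.

Fix distinct points $x_1,\dots,x_\ell$ in the interior of $X_0$. Around each, choose oriented coordinates in which $g$ is Euclidean up to $O(|x|^2)$. For small $r>0$, let $U_i$ be the coordinate ball of radius $r$ about $x_i$. Let $\chi_i$ be a cutoff function that equals $1$ on $U_i$, is supported in $2U_i$, and has $|d\chi_i|\le 2/r$. Fix $\Lambda>1$. The \emph{gluing parameters} are
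$$R_i\in\SO(3),\qquad \lambda_i\in[\Lambda^{-1}\eps^2,\Lambda\eps^2]\qquad(1\le i\le\ell),$$
and the \emph{preglued connection} is
$$B=\sum_i\chi_iJ_i,\qquad J_i=R_iI_{\lambda_i}.$$
This is a connection on the trivial bundle over $X\setminus\{x_1,\dots,x_\ell\}$. The transition functions $x/|x|$, conjugated by the $R_i$, extend it smoothly to a bundle $E\to X$. We always compute in the trivialization over the punctured manifold.

For fixed $r$ we have
\begin{equation}\label{eq:B}
\|B\|_{L^2}\lesssim\eps^2,\qquad |B|+|dB|\lesssim\eps^4\ \text{ off }\textstyle\bigcup_i\frac12U_i,\qquad\|F_B^+\|_{L^2}\lesssim\eps^{7/2}.
\end{equation}
The first two bounds are read off from the formula for $I_\lambda$. For the third, note that on $U_i$
$$|F_B^+|\lesssim|x|^2|F_{J_i}|\lesssim\frac{\lambda_i^2}{\lambda_i^2+|x|^2}\le\Big(\frac{\lambda_i}{|x|}\Big)^{7/4},$$
and that $|x|^{-7/4}$ is locally square integrable.

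\subsection{The truncated equation}

Define $q(a)$ block by block:
$$q(a)|_{Z_n}=(a_n\wedge a_n)^+,\qquad a_n=\min\big(1,\,\eps/\|a\|_{L^4(Z_n)}\big)\,a|_{Z_n}.$$
Radial retraction onto a ball in a normed space is $2$-Lipschitz. So H\"older's inequality gives, for \emph{all} $a,a'\in\cX$,
\begin{equation}\label{eq:q}
\|q(a)\|_{L^2(Z_n)}\lesssim\eps^2,\qquad\|q(a)-q(a')\|_{\cY}\lesssim\eps\|a-a'\|_{\cX}.
\end{equation}
The \emph{truncated ASD operator} is
$$s(a)=F_B^++d_B^+a+q(a).$$
It equals $F_{B+a}^+$ on each block where $\|a\|_{L^4(Z_n)}\le\eps$.

\begin{theorem}\label{thm:glue}
Fix $r$ sufficiently small. For all sufficiently small $\eps$ and all gluing parameters, there is a $1$-form $a\in\cX$ such that:
\begin{itemize}
\item[(a)] $s(a)$ lies in $\cH\otimes\su$ and depends continuously on the gluing parameters;
\item[(b)] $\|a\|_{\cX}+\|d_Ba\|_{L^2(X_0)}\lesssim\eps^{7/2}$, and $B+a$ is an $L^2_{1,loc}$ connection on $E$;
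\item[(c)] on the end, $d^*a=0$ and $\|a\|_{L^2_1(Z_n)}\lesssim\eps^{7/2}e^{\delta n}$ for $n\ge1$.
\end{itemize}
\end{theorem}

\begin{proof}
We build an approximate right inverse $Q$ of $d_B^+$ by solving first on the instantons and then on $X$. Below, $C$ is independent of $r$, while $C_r$ may depend on it.

Given $f\in\cY$, let $f_i$ be $f|_{U_i}$ extended by zero. Apply the right inverse \eqref{eq:model} for $J_i$ to the Euclidean self-dual part of $f_i$, and call the result $v_i$. Put
$$\tilde f=f-\sum_i\big(f_i+(d\chi_i\wedge v_i)^+\big),\qquad Qf=\sum_i\chi_iv_i+P_0\tilde f .$$
Since $\|d\chi_i\|_{L^4}\le C$, we have $\|\tilde f\|_\cY\le C\|f\|_\cY$. Hence $Q\colon\cY\to\cX$ is uniformly bounded.

For the first part of $Qf$, we compute
$$d_B(\chi_iv_i)=\chi_i\,d_{J_i}v_i+d\chi_i\wedge v_i+\chi_i(\chi_i-1)[J_i\wedge v_i].$$
The metric is within $Cr^2$ of the Euclidean one on $2U_i$. So, by \eqref{eq:model}, the self-dual part of the first term differs from $f_i$ by at most $Cr^2\|f\|_\cY$ in $L^2$. The last term is supported in $2U_i\setminus U_i$ and has $L^2$-norm at most $C_r\eps^4\|f\|_\cY$.

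For the second part, observe that $\tilde f$ vanishes on $U_i$. Thus $DP_0\tilde f=(0,-\Pi\tilde f)$ there, and interior estimates give
$$\sup_{\frac12U_i}|P_0\tilde f|\le C_r\|f\|_\cY .$$
With \eqref{eq:B}, this yields $\|[B\wedge P_0\tilde f]\|_{L^2}\le C_r\eps^2\|f\|_\cY$. Adding the two parts, we obtain $\|d_BQf\|_{L^2(X_0)}\le C_r\|f\|_\cY$ and
\begin{equation}\label{eq:param}
d_B^+Qf=f-\Pi\tilde f+Kf,\qquad\|Kf\|_\cY\le(Cr^2+C_r\eps^2)\|f\|_\cY ,
\end{equation}
with $K$ linear.

Now define a map from $\ker\Pi\subset\cY$ to itself by
$$\Phi(f)=f-(1-\Pi)\,s(Qf)=-(1-\Pi)\big(F_B^++Kf+q(Qf)\big).$$
By \eqref{eq:q} and \eqref{eq:param}, its global Lipschitz constant is at most $Cr^2+C_r\eps$. Choose $r$, and then $\eps$, to make this at most $1/2$. Then $\Phi$ has a unique fixed point $f$, and $\|f\|_\cY\le2\|\Phi(0)\|_\cY\lesssim\eps^{7/2}$. Set $a=Qf$, so that $(1-\Pi)s(a)=0$. The estimates in (b) follow, and (c) holds because $a=P_0\tilde f$ on the end.

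Each $\chi_iv_i$ is of class $L^2_1$ on $E$ by construction. The same is true locally of $P_0\tilde f$, because it is bounded near $x_i$ and the derivative of $x/|x|$ is square integrable there. This finishes (b).

Finally, dilations and rotations act strongly continuously on $L^2$ and $L^4$. So for fixed $f$, the forms $v_i\in L^4$ and $d_{J_i}v_i,\ F_B\in L^2$ vary continuously with the gluing parameters. The form $B$ varies continuously in $L^2$, and uniformly away from the $x_i$. By the formulas above, $s(Qf)\in\cY$ is continuous in the parameters. It is also uniformly Lipschitz in $f$. As $\Phi$ is a uniform contraction, the fixed point and $s(a)$ are continuous in the parameters.
\end{proof}

\section{The Chern--Simons function and the ASD condition}

We first verify Hypothesis I, and then use it to remove the truncation. In this section, an unlabeled norm is the $L^2$-norm on $N$ or on the base surface.

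\subsection{The Chern--Simons inequality}

\begin{proposition}\label{prop:iso}
If $N$ is connected and satisfies \textup{(i)} or \textup{(ii)} of Theorem A, then it satisfies Hypothesis I.
\end{proposition}

\begin{proof}
We are free to choose the metric on $N$. In case (i), we may assume that the base $\Sigma$ is oriented, by passing to a double cover if necessary. Choose a real connection form $\eta$ with fiber integral $2\pi$ and with $d\eta=-k\,\vol_\Sigma$ for a constant $k$. With $N$ oriented by $\eta\wedge\vol_\Sigma$, positivity of the Euler class means that $k>0$. Give $N$ the circle-invariant metric $\eta^2+g_\Sigma$.

Apply the implicit function theorem to $\xi\mapsto d^*(\exp(\xi)^*\alpha)$ on $L^2_2$ functions of mean zero. This puts each small $\alpha$ in Coulomb gauge, keeps it small in $L^2_1$, and changes neither $\CS(\alpha)$ nor $\|F_\alpha\|$. So assume $d^*\alpha=0$ and $\|F_\alpha\|\le1$.

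Write $\alpha=\alpha_0+\alpha_1$, where $\alpha_0$ is the average of $\alpha$ over the circle action in case (i), and the harmonic part of $\alpha$ in case (ii). Harmonic forms are invariant under the circle action. So in both cases $\alpha_1$ is coclosed and orthogonal to the harmonic forms, whence $\|\alpha_1\|_{L^2_1}\lesssim\|d\alpha_1\|$.

In case (i), $F_{\alpha_0}$ is invariant and $\alpha_1$ has average zero. In case (ii), $\alpha_0$ is an element of $\su$ times a single closed real $1$-form, so $F_{\alpha_0}=0$. Either way, $F_{\alpha_0}$ is orthogonal to $d\alpha_1$ and to $*\alpha_1$. Since $L^2_1\subset L^4$,
$$\|F_\alpha-F_{\alpha_0}-d\alpha_1\|\lesssim\|\alpha\|_{L^2_1}\|\alpha_1\|_{L^2_1},$$
and for small $\alpha$ it follows that $\|F_{\alpha_0}\|+\|\alpha_1\|_{L^2_1}\lesssim\|F_\alpha\|$. Therefore
$$\CS(\alpha)-\CS(\alpha_0)=\int_N\tr\Big(2\alpha_1\wedge F_{\alpha_0}+\alpha_1\wedge d_{\alpha_0}\alpha_1+\tfrac23\alpha_1\wedge\alpha_1\wedge\alpha_1\Big)=O(\|F_\alpha\|^2),$$
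since the first term integrates to zero. It thus suffices to prove \eqref{eq:iso} for $\alpha_0$. In case (ii) we have $\CS(\alpha_0)=0$, and we are done.

In case (i), write $\alpha_0=b+\psi\eta$, where $b$ is a coclosed $1$-form and $\psi$ is a function on $\Sigma$. Put $\sigma=*F_b-k\psi$. A direct computation gives
$$F_{\alpha_0}=\sigma\,\vol_\Sigma+d_b\psi\wedge\eta,\qquad\CS(\alpha_0)=-2\pi\big(2\langle\psi,\sigma\rangle+k\|\psi\|^2\big).$$
Set $m=\|F_{\alpha_0}\|$, so that $\|\sigma\|+\|d_b\psi\|\lesssim m\lesssim1$. Since $k>0$, completing the square gives $\CS(\alpha_0)\le2\pi\|\sigma\|^2/k$. This is the upper bound.

The lower bound will follow once we know that $\|\psi\|\lesssim m^{2/3}$. Write $\psi=\psi_0+\psi_1$, with $\psi_0$ constant and $\psi_1$ of mean zero. Then
$$d_b\psi=d\psi_1+[b,\psi_0]+[b,\psi_1].$$
The first two terms are orthogonal because $d^*b=0$, and the third has norm $\lesssim\|b\|_{L^2_1}\|d\psi_1\|$. As $b$ is small, we get $\|\psi_1\|+\|[b,\psi_0]\|\lesssim m$. Next, pair the definition of $\sigma$ with $\psi_0$ and integrate:
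$$k\,\vol(\Sigma)\,|\psi_0|^2=\int_\Sigma\langle\psi_0,b\wedge b\rangle-\int_\Sigma\langle\psi_0,\sigma\rangle\,\vol_\Sigma .$$
The bracket on $\su$ is a multiple of the cross product. So $\langle\psi_0,b\wedge b\rangle$ involves only the part $b^\perp$ of $b$ perpendicular to $\psi_0$, and $|\psi_0||b^\perp|\lesssim|[b,\psi_0]|$. Multiplying the last identity by $|\psi_0|$ gives
$$|\psi_0|^3\lesssim m^2+|\psi_0|^2m .$$
Hence $|\psi_0|\lesssim m^{2/3}+m\lesssim m^{2/3}$.
\end{proof}

\subsection{Removing the truncation}

\begin{proposition}\label{prop:end}
Assume Hypothesis I. Suppose that $a=\alpha+\phi\,dt$ satisfies
\begin{equation}\label{eq:end}
d^*a=0,\qquad d^+a+q(a)=0,\qquad\|a\|_{L^2_1(Z_n)}\le C_0\,\eps^3e^{\delta n}\quad(n\ge1)
\end{equation}
on $\End X$. If $\eps$ is sufficiently small, depending on $C_0$, then $F_a^+=0$ on $\End X$ and $\CS(\alpha(t))\to0$ as $t\to\infty$.
\end{proposition}

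\begin{proof}
\emph{Step 1: Only the harmonic part of $\alpha$ can become large.} In terms of $u=(\alpha,\phi)$, the equations read $u'+Lu=(p,0)$, where $p$ accounts for $q(a)$ and for the difference between $g$ and $g_0$. In particular, $\phi'=d^*\alpha$. By \eqref{eq:q} and \eqref{eq:end},
$$\|p\|_{L^2(Z_n)}\lesssim\eps^2+e^{-\mu n}\eps^3e^{\delta n}\lesssim\eps^2 .$$
By the trace theorem, $u(t)$ is continuous in $L^2(N)$, with $\|u(t)\|\lesssim\eps^3e^{\delta t}$.

Write $u=h+u^\perp$, where $h(t)$ is the projection of $u(t)$ to $\ker L$. Then $\|h'\|_{L^2(Z_n)}\lesssim\eps^2$. Expand $u^\perp$ in eigenvectors of $L$. Integrate the positive modes forward from $t=0$ and the negative modes backward from infinity; there is no contribution from infinity because $\delta<\nu$. This gives
$$\|u^\perp(t)\|\le\|u(0)\|+\int_0^\infty e^{-\nu|t-\tau|}\|p(\tau)\|\,d\tau\lesssim\eps^2 .$$
Hence $\|u^\perp\|_{L^2_1(Z_n)}\lesssim\eps^2$, by the interior estimate for $\partial_t+L$ when $n\ge2$ and by \eqref{eq:end} when $n=1$. The harmonic part of $\phi$ is independent of $t$, since $\phi'=d^*\alpha$, so it is $O(\eps^3)$. Altogether,
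\begin{equation}\label{eq:block}
\|\phi(t)\|\lesssim\eps^2,\qquad\|a\|_{L^2_1(Z_n)}\lesssim\|\alpha(t)\|+\eps^2\quad\text{whenever }|n-t|\le3 .
\end{equation}

We claim that $\|\alpha(t)\|\le\eps^{5/4}$ for all $t$. This holds on $[0,1]$. In the next two steps we assume that it holds on $[0,T]$, where $T\ge1$, and we improve the bound at $T$.

\medskip
\noindent\emph{Step 2: The curvature has small integral in $t$.} By \eqref{eq:block}, the $L^2_1$-norm of $a$ on $Z_n$ is $O(\eps^{5/4})$ for $n\le T+3$. Its $L^4$-norm on these blocks is thus less than $\eps$, so $F_a^+=0$ on $[0,T+2]\times N$. Now (F4) gives
$$\|\alpha(1)\|_{L^2_1}\lesssim\eps^3,\qquad\|\alpha(t)\|_{L^2_1}\lesssim\eps^{5/4}\quad(1\le t\le T).$$
In particular, \eqref{eq:iso} applies to these $\alpha(t)$. Put $c(t)=\CS(\alpha(t))$. The harmonic part of $\alpha$ does not contribute to the quadratic term of $\CS$, so
\begin{equation}\label{eq:c}
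|c(1)|\lesssim\eps^6,\qquad|c(T)|\lesssim\|u^\perp(T)\|\,\|\alpha(T)\|_{L^2_1}+\|\alpha(T)\|_{L^2_1}^3\lesssim\eps^3 .
\end{equation}

Let $m(t)$ be the $L^2$-norm over $\{t\}\times N$ of the full four-dimensional curvature $F_a$. Then $\|F_{\alpha(t)}\|\le m(t)$. Since $a$ is ASD, Stokes' theorem gives
$$c(t_2)-c(t_1)=\int_{[t_1,t_2]\times N}\tr(F_a\wedge F_a)=\int_{[t_1,t_2]\times N}|F_a|^2\,d\vol .$$
Thus $c$ is non-decreasing and absolutely continuous, and $m^2\lesssim c'$. By \eqref{eq:iso}, we have $m\gtrsim|c|^{3/4}$ where $c<0$, and $m\gtrsim c^{1/2}$ where $c>0$. It follows that
$$m\lesssim|c|^{-3/4}c'\ \text{ where }c<0,\qquad m\lesssim c^{-1/2}c'\ \text{ where }c>0 .$$
Almost everywhere on the set $\{c=0\}$ we have $c'=0$, and so $m=0$. Integrating and using \eqref{eq:c}, we find
\begin{equation}\label{eq:length}
\int_1^Tm\,dt\lesssim|c(1)|^{1/4}+|c(T)|^{1/2}\lesssim\eps^{3/2}.
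\end{equation}

\medskip
\noindent\emph{Step 3: The curvature controls $\alpha$.} By the definition of curvature,
$$\alpha'=\iota_{\partial_t}F_a+d\phi+[\alpha,\phi].$$
Pair this with $\alpha$. The last term is pointwise orthogonal to $\alpha$, and $\langle\alpha,d\phi\rangle=\langle d^*\alpha,\phi\rangle=\langle\phi',\phi\rangle$. Therefore
$$\frac{d}{dt}\big(\|\alpha\|^2-\|\phi\|^2\big)=2\langle\alpha,\iota_{\partial_t}F_a\rangle\le2\eps^{5/4}m\qquad\text{on }[1,T].$$
With \eqref{eq:block} and \eqref{eq:length}, this gives
$$\|\alpha(T)\|^2\le\|\alpha(1)\|^2+\|\phi(T)\|^2+2\eps^{5/4}\int_1^Tm\,dt\lesssim\eps^{11/4}.$$
The constant is independent of $T$, so $\|\alpha(T)\|\le\frac12\eps^{5/4}$ when $\eps$ is small. The claim follows by continuity.

\medskip
Step 2 now applies to every $T$. Hence $F_a^+=0$ on the whole end, and by \eqref{eq:length} there is a sequence $t_j\to\infty$ with $m(t_j)\to0$. Then $c(t_j)\to0$ by \eqref{eq:iso}. Since $c$ is monotone, $c(t)\to0$.
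\end{proof}

\section{Existence results}

It remains to choose the gluing parameters so that $s(a)=0$, and to check the energy and irreducibility of $B+a$.

\subsection{The obstruction}

For a constant real self-dual form $\omega_0$ on $\R^4$, put
$$w(\omega_0)=\int_{\R^4}I_1\wedge I_1\wedge\omega_0\in\su .$$
The integral converges because $|I_1|^2$ is integrable. Since $F_{I_1}\wedge\omega_0=0$, Stokes' theorem gives
$$w(\omega_0)=-\lim_{\rho\to\infty}\int_{|x|=\rho}\frac{\theta\wedge\omega_0}{\rho^2(1+\rho^2)}=-\int_{|x|\le1}d\theta\wedge\omega_0 .$$
The components of $d\theta$ span the self-dual forms, so $w(\omega_0)\ne0$ whenever $\omega_0\ne0$.

\begin{lemma}\label{lem:obs}
Let $a$ be as in Theorem \ref{thm:glue}, and let $\omega\in\cH$. Then, uniformly in the gluing parameters,
$$\int_Xs(a)\wedge\omega=\sum_i\lambda_i^2R_i\,w(\omega(x_i))+o(\eps^4)\qquad\text{as }\eps\to0 .$$
\end{lemma}

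\begin{proof}
Since $\omega$ is self-dual,
$$s(a)\wedge\omega=\big(d(B+a)+B\wedge B+[B\wedge a]+q(a)\big)\wedge\omega .$$
The first term integrates to zero because $\omega$ is closed. Indeed, cutting off at distance $\rho$ from $x_i$ costs $O(\rho\|B+a\|_{L^2(X_0)})$, and cutting off at infinity is harmless because $e^{-\delta t}a$ and $e^{\delta t}\omega$ are in $L^2$. By \eqref{eq:B} and \eqref{eq:q}, the last two terms contribute
$$O\big(\|B\|_{L^2}\|a\|_\cX+\eps\|a\|_\cX\big)=O(\eps^{9/2}).$$
In the remaining term, substitute $x=\lambda_iy$ near $x_i$. Dominated convergence gives
$$\int\chi_i^2\,J_i\wedge J_i\wedge\omega=\lambda_i^2\big(R_i\,w(\omega(x_i))+o(1)\big).\qedhere$$
\end{proof}

\subsection{Proofs of Theorems A and B}\label{sec:proof}

By Proposition \ref{prop:iso}, Theorem A follows from Theorem B, which we now prove.

We first arrange that $s(a)=0$. If $\cH=0$, this holds for any choice of points and gluing parameters. Otherwise, Lemma \ref{lem:lin} shows that $\cH=\R\omega$ and $b^+(X)=1$, so $\ell\ge2$. After enlarging $X_0$ if necessary, we can choose the $x_i$ in the open set where $\omega\ne0$. The vectors $w_i=w(\omega(x_i))$ are then non-zero. For $i\ge2$, take $\lambda_i=\eps^2$ and choose the $R_i$ so that all the $R_iw_i$ point in the same direction. Put
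$$z_0=-\sum_{i\ge2}R_iw_i\ne0,\qquad\Omega=\{z\in\su:|z-z_0|\le|z_0|/2\}.$$
For $z\in\Omega$, take $\lambda_1=\eps^2(|z|/|w_1|)^{1/2}$, and choose $R_1$ continuously in $z$ so that $R_1w_1$ is a positive multiple of $z$. These are admissible gluing parameters for some $\Lambda$ independent of $\eps$. By Theorem \ref{thm:glue}(a) and Lemma \ref{lem:obs}, the map
$$z\longmapsto z-\eps^{-4}\int_Xs(a)\wedge\omega=z_0+o(1)$$
is continuous and takes the ball $\Omega$ into itself when $\eps$ is small. Brouwer's theorem provides a fixed point. There $s(a)\in\R\omega\otimes\su$ is orthogonal to $\omega$, so $s(a)=0$.

Put $A=B+a$. Since $\|a\|_{L^4(X_0)}\lesssim\eps^{7/2}$, there is no truncation on $X_0$, and $F_A^+=0$ there. On the end $B=0$, so Theorem \ref{thm:glue}(c) and Proposition \ref{prop:end} give $F_A^+=0$ there too. By (F3), $A$ is gauge equivalent to a classical ASD connection.

Next we compute the energy. The forms $\chi_iJ_i$ and $J_i$ agree near the origin and are $O(|x|^{-3})$ at infinity. By Stokes' theorem they have the same Chern--Weil integral, so $\int_X\tr(F_B\wedge F_B)=8\pi^2\ell$. Comparing $A$ with $B$ in the same way, we obtain
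$$\int_{\{t\le T\}}|F_A|^2\,d\vol=\int_{\{t\le T\}}\tr(F_A\wedge F_A)=8\pi^2\ell+\CS(\alpha(T)).$$
By Proposition \ref{prop:end}, the right side tends to $8\pi^2\ell$ as $T\to\infty$.

Finally, suppose that $A$ is reducible. Then $F_A$ commutes with a non-zero parallel section of the adjoint bundle, so at each point it has rank at most one as a map $\Lambda^2\to\su$. On $U_1$, the map $F_B=F_{J_1}$ has three equal singular values in the Euclidean metric. Hence $|F_A-F_B|^2\ge\frac23|F_B|^2$ there, and the integral of the right side over $U_1$ tends to $\frac23\cdot8\pi^2$ as $\eps\to0$. But Theorem \ref{thm:glue}(b) gives
$$\|F_A-F_B\|_{L^2(U_1)}=\|d_Ba+a\wedge a\|_{L^2(U_1)}\lesssim\eps^{7/2}.$$
This is a contradiction for small $\eps$, so $A$ is irreducible. \qed

\end{document}
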